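\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\TT}{\mathbb T}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Out}{\operatorname{Out}}
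\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{Sato-Tate groups of motives with Hodge numbers at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sato-Tate groups of motives of weight $3$ with rational coefficients and Hodge numbers $(1,1,1,1)$. Of the 26 candidates found by Fit\'e, Kedlaya, and Sutherland, exactly 25 occur over number fields, 15 over totally real fields, and 14 over $\Q$. The new obstruction applies, in every weight, to all motives with Hodge numbers at most $1$. We show that a finite group is the component group of the Sato-Tate group of such a motive if and only if every subgroup of its commutator subgroup is normal, and that the largest number of components in rank $2g$ is $2\cdot 6^{g-1}$. We also prove the Sato-Tate conjecture for the non-generic motives of type $(1,1,1,1)$ over totally real fields. All results are unconditional.
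\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Sato-Tate conjecture, in the form given to it by Serre \cite[Ch.~8]{Ser12}, asserts that the normalized Frobenius classes of a motive over a number field are equidistributed in a compact Lie group, the \emph{Sato-Tate group}. The conjecture is open in most cases, but one can sometimes decide which groups arise from a given class of motives. This has been done for abelian surfaces \cite{FKRS} and abelian threefolds \cite{FKS25}. In both cases one lists the groups satisfying certain axioms, and then finds that a few of them are excluded for arithmetic reasons.

Fit\'e, Kedlaya, and Sutherland \cite{FKS} took the first of these steps for self-dual motives of weight $3$ with rational coefficients and Hodge numbers $h^{3,0}=h^{2,1}=h^{1,2}=h^{0,3}=1$, which we call motives \emph{of type $(1,1,1,1)$}. Their axioms ask that $G$ be a closed subgroup of $\USp(4)$, that its identity component $G^0$ be generated by circles with weights $\pm1,\pm3$, and that characters of $\GL_4$ have integral averages on each component. They found 26 such groups and matched 25 of them with explicit motives, in part on numerical grounds. They left open whether the last group $F_{a,b,c}$, the normalizer of a maximal torus, can be realized with rational coefficients.

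Our first result completes this classification. We use Serre's $\ell$-adic definition of the Sato-Tate group, recalled in \S\ref{sec:def}, and we do not assume the axioms. All motives have rational coefficients and rank at least $2$.

\begin{theorem}\label{thm:3}
The Sato-Tate groups of motives of type $(1,1,1,1)$ over number fields are exactly the 25 groups of \cite{FKS} other than $F_{a,b,c}$. Exactly 15 of them occur over totally real fields, and exactly 14 over $\Q$; see Table~\ref{table}.
\end{theorem}

The obstruction to $F_{a,b,c}$ is not special to weight $3$. Call a motive \emph{regular} if all its Hodge numbers are at most $1$. The main result of this paper is the following.

\begin{theorem}\label{thm:main}
Let $G$ range over the Sato-Tate groups of regular motives, of any weight, over number fields.
\begin{enumerate}
\item[(a)] A finite group $\Gamma$ occurs as $G/G^0$ if and only if every subgroup of $[\Gamma,\Gamma]$ is normal in $\Gamma$. Each such $\Gamma$ occurs with Hodge numbers $h^{w,0}=h^{w-1,1}=\dots=h^{0,w}=1$ for every sufficiently large odd $w$.
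\item[(b)] The order of $G/G^0$ is at most $2\cdot6^{g-1}$ in rank $2g$, and at most $4\cdot 6^{g-1}$ in rank $2g+1$. For every choice of regular Hodge numbers, this bound is attained over $\Q$.
\item[(c)] The image of $G$ in $\Out(G^0)$ is abelian. A closed subgroup of $\USp(2g)$ whose identity component is a maximal torus occurs, in some odd weight, if and only if its component group is abelian.
\end{enumerate}
\end{theorem}

The restrictions come from the Hodge-Tate decomposition at a place above $\ell$. For a regular motive this is a decomposition into lines, each stable under the semilinear action of the decomposition group. This forces the decomposition group to be central in the image of $G$ in $\Out(G^0)$, and letting $\ell$ vary we reach every element of $G/G^0$. Our use of the Hodge-Tate cocharacter follows Serre \cite{Ser79} and Pink \cite{Pink}. We compare different primes through characteristic polynomials, as in \cite{Ser81,LP}, and the count in (b) adapts Minkowski's method \cite{Ser07}. The realizations in Theorem~\ref{thm:main} are built from Fermat hypersurfaces, CM elliptic curves, and Artin motives. In weight $3$ we use the constructions of \cite{FKS} and prove that they have the expected groups.

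The classification also gives equidistribution, by the potential automorphy theorems of \cite{BLGGT} and the method that Harris \cite{Har} and Johansson \cite{Joh} applied to abelian surfaces.

\begin{theorem}\label{thm:ST}
Let $M$ be a motive of type $(1,1,1,1)$ over a totally real field, whose Sato-Tate group differs from $\USp(4)$ for every $\ell$. Then the Sato-Tate conjecture holds for $M$.
\end{theorem}

We do not prove equidistribution for $\USp(4)$. Nor do we list all Sato-Tate groups in higher weight; Remark~\ref{rem:limit} describes one difficulty in doing so.

\section{Sato-Tate groups of motives}\label{sec:def}

Let $k\subseteq\Qbar\subseteq\C$ be a number field, with absolute Galois group $\Gal_k$. A \emph{motive} $M$ over $k$ is a Tate twist of a summand of the cohomology of a smooth projective $k$-variety, cut out by an algebraic correspondence with rational coefficients, and pure of some weight $w$. We write $d$ for its rank and put $g=\lfloor d/2\rfloor$. Let $\rho_\ell\colon\Gal_k\to\GL(V_\ell)$ be the semisimplification of its $\ell$-adic realization. It has the following properties.
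\begin{enumerate}
\item[(M1)] For primes $\fp\nmid\ell$ outside a fixed finite set, $\rho_\ell$ is unramified at $\fp$. The characteristic polynomial $P_\fp$ of geometric Frobenius is rational and independent of $\ell$, and its roots have absolute value $q_\fp^{w/2}$, where $q_\fp$ is the norm of $\fp$ \cite{Del74,KM}.
\item[(M2)] There is a perfect equivariant $(-1)^w$-symmetric pairing $V_\ell\times V_\ell\to\Q_\ell(-w)$. (A polarization gives one before semisimplification, and it passes to the graded module of a self-dual filtration.)
\item[(M3)] At each place above $\ell$, the representation $V_\ell$ is Hodge-Tate, and the weight $p$ has multiplicity $h^{p,w-p}$ \cite{Fal}.
\end{enumerate}
In \S\ref{sec:class} we use only these properties, so the restrictions proved there hold for any other notion of motive that satisfies them.

Let $\bH_\ell\subseteq\GL(V_\ell)\times\Gm$ be the Zariski closure of the image of $\Gal_k$ acting on $V_\ell\oplus\Q_\ell(-1)$. Let $t\colon\bH_\ell\to\Gm$ be the second projection, and put $\bG_\ell=\ker t$. For a prime $\ell$ and an isomorphism $\Qbar_\ell\simeq\C$, both arbitrary but fixed, the \emph{Sato-Tate group} $G$ of $M$ is a maximal compact subgroup of $\bG_\ell(\C)$; see \cite[\S8.3]{Ser12} and \cite{BK}. It lies in $\USp(d)$ for odd $w$ and in $\mathrm O(d)$ for even $w$. We usually omit the subscript $\ell$.

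The central cocharacter $\nu(x)=(x^w,x^2)$ takes values in $\bH$. Indeed, every multiplicative relation among the eigenvalues of a Frobenius element also holds among their absolute values. Thus $\bH=\bG\cdot\nu(\Gm)$. Multiplying the semisimple part of Frobenius at $\fp$ by $\nu(q_\fp^{-1/2})$ gives a conjugacy class $s_\fp$ of $G$, and the Sato-Tate conjecture states that the $s_\fp$ are equidistributed.

An embedding $\Qbar\to\C_\ell$ determines a decomposition group $\mathcal D\subseteq\Gal_k$ and a Hodge-Tate decomposition
\[
V_\ell\otimes\C_\ell=\bigoplus_p V^p .
\]
Each $V^p$ is stable under the semilinear operators $\rho_\ell(\sigma)\otimes\sigma$ for $\sigma\in\mathcal D$. The associated cocharacter $\mu$ takes values in $\bH^0$ and satisfies $t(\mu(x))=x$ \cite{Ser79}. Hence $\theta=\mu^2\nu^{-1}$ is a cocharacter of $\bG^0$, acting on $V^p$ with weight $2p-w$. Since $\mu$ splits $t$, the groups $\bH$, $\bG$, and $G$ have the same component group $\Gamma$.

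By a theorem of Serre (\cite{Ser81}, \cite[Prop.~6.14]{LP}), the kernel of $\Gal_k\to\Gamma$ is independent of $\ell$. We write $k^\circ$ for its fixed field, so that $\Gamma=\Gal(k^\circ/k)$. In particular, every open subgroup of $G$ is the Sato-Tate group of a base change of $M$.

\section{Group-theoretic classification}\label{sec:class}

In this section $M$ is regular, so the nonzero spaces $V^p$ are lines.

\subsection{The action on the identity component}

We work over $\C_\ell$. Let $\TT$ be the group of isometries preserving each $V^p$. It is the centralizer of $\theta$ in the group of isometries, and it is isomorphic to $\Gm^g$ for even $d$ and to $\Gm^g\times\{\pm1\}$ for odd $d$. The centralizer $T=\bG^0\cap\TT$ of $\theta$ in $\bG^0$ is connected and commutative, so it is a maximal torus, and its weight spaces are the lines $V^p$. The stabilizer $B$ in $\bG^0$ of the flag $(\bigoplus_{p\ge i}V^p)_i$ is then a Borel subgroup.

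The normalizer $\cN$ of $(T,B)$ in $\bG$ meets each component in a single coset of $T$. Since $\cN$ permutes the lines $V^p$, we obtain a permutation representation $\pi$ of $\Gamma=\cN/T$. Its kernel is the abelian group
\[
\Gamma_1=(\bG\cap\TT)/T .
\]
An automorphism of $\bG^0$ preserving $(T,B)$ is inner exactly when it is trivial on $T$. Therefore $\Gamma_1$ is also the kernel of $\Gamma\to\Out(G^0)$, and it does not depend on the embedding $\Qbar\to\C_\ell$.

\begin{lemma}\label{lem:indep}
The subgroup $\Gamma_1\subseteq\Gal(k^\circ/k)$ and the rank $r=\dim T$ are independent of $\ell$.
\end{lemma}

\begin{proof}
For $h\in\bH$, let $\ch(h)$ be the pair consisting of the characteristic polynomial of $h$ on $V_\ell$ and $t(h)$. Let $\bH^\gamma$ be the component indexed by $\gamma\in\Gamma$. By Chebotarev's theorem, $\ch(\bH^\gamma)$ has the same Zariski closure as the set of rational points $(P_\fp,q_\fp)$ with $\fp$ having Frobenius class $\gamma$, even after finitely many $\fp$ are discarded. So its dimension $e(\gamma)$ is independent of $\ell$.

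Let $n\in\cN$ represent $\gamma$, and put $T'=T\cdot\nu(\Gm)$. A semisimple element of $\bH^\gamma$ normalizes a Borel subgroup of $\bH^0$ and a maximal torus in it \cite[Thm.~7.5]{St}, so it is $\bH^0$-conjugate to an element of $nT'$. Thus $\ch(\bH^\gamma)=\ch(nT')$. If $\gamma\in\Gamma_1$, then $nT'$ consists of diagonal matrices, on which $\ch$ has finite fibers, so $e(\gamma)=r+1$. Otherwise $n$ does not centralize $T'$. The orbits of $T'$ acting on $nT'$ by conjugation then have positive dimension, and $e(\gamma)<r+1$. Hence $r=e(1)-1$ and $\Gamma_1=\{\gamma:e(\gamma)=e(1)\}$.
\end{proof}

Let $\varepsilon\colon\Gal_k\to\widehat\Z^\times$ be the cyclotomic character.

\begin{proposition}\label{prop:key}
The group $\Gamma/\Gamma_1$ is abelian, and
\[
\sigma\gamma\sigma^{-1}=\gamma^{\varepsilon(\sigma)}\qquad(\sigma\in\Gal_k,\ \gamma\in\Gamma_1).
\]
In particular, every subgroup of $[\Gamma,\Gamma]$ is normal in $\Gamma$.
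\end{proposition}

\begin{proof}
First let $\sigma\in\mathcal D$. Conjugation by $\rho_\ell(\sigma)\otimes\sigma$ is the automorphism
\[
\kappa(h)=\rho_\ell(\sigma)\,\sigma(h)\,\rho_\ell(\sigma)^{-1}
\]
of the abstract group $\bG(\C_\ell)$. Every component of $\bH$ has a $\Q_\ell$-point, so $h$ and $\sigma(h)$ lie in the same component. Therefore $\kappa$ induces on $\Gamma$ the conjugation by $\sigma$.

The operator $\rho_\ell(\sigma)\otimes\sigma$ preserves each $V^p$. So $\kappa$ preserves $T$, $B$, and $\cN$, and for $n\in\cN$ the elements $n$ and $\kappa(n)$ permute the lines in the same way. Hence $\pi(\sigma\gamma\sigma^{-1})=\pi(\gamma)$ for all $\gamma\in\Gamma$; that is, $\sigma$ is central in $\Gamma/\Gamma_1$.

Since $T$ is divisible, each $\gamma\in\Gamma_1$ has a representative $n\in\TT$ of finite order. If $n$ acts on $V^p$ by the root of unity $x_p$, then $\kappa(n)$ acts on it by $\sigma(x_p)$. Thus $\kappa(n)=n^{\varepsilon(\sigma)}$, which is the stated formula.

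Both conclusions depend only on the image of $\sigma$ in $\Gal(k^\circ(\mu_{|\Gamma|})/k)$. By Chebotarev's theorem, every element of this group comes from $\mathcal D$ for some $\ell$ and some embedding $\Qbar\to\C_\ell$. By Lemma~\ref{lem:indep} the conclusions therefore hold for all $\sigma$. Finally, $[\Gamma,\Gamma]$ lies in $\Gamma_1$, on which $\Gamma$ acts by power maps.
\end{proof}

This proves the necessary conditions in parts (a) and (c) of Theorem~\ref{thm:main}. For (c), note that $\Gamma_1=1$ when $G^0$ is a maximal torus of $\USp(2g)$.

\subsection{The number of components}\label{sec:bound}

Fix a prime $\ell\nmid|\Gamma|$. After conjugating by an element of $\bG^0$, we may assume that $T$ is defined over $\Q_\ell$. Then so are its centralizer $\TT$ and the torus $S=\TT^0/T$, which has dimension $g-r$. The subgroup $\Gamma_2=(\bG\cap\TT^0)/T$ of $\Gamma_1$ has index at most $2^{d-2g}$. It lies in $S(\Q_\ell)$, because each component of $\bG$ is Galois stable.

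A lift of arithmetic Frobenius acts on the cocharacter lattice $X_*(S)$ by an automorphism $\phi$ of finite order. It acts on the prime-to-$\ell$ torsion of $S(\Qbar_\ell)$, which is $X_*(S)\otimes\bigcup_{\ell\nmid m}\mu_m$, by $\ell\phi$. Hence $\ell\phi-1$ kills $\Gamma_2$, and
\begin{equation}\label{eq:div}
|\Gamma_2|\quad\text{divides}\quad\det(\ell\phi-1)=\pm\prod_i\Phi_{m_i}(\ell),\qquad\sum_i\varphi(m_i)=g-r,
\end{equation}
where $\Phi_m$ is the $m$th cyclotomic polynomial and $\varphi$ is Euler's function.

\begin{proposition}\label{prop:bound}
We have $|\Gamma|\le2^{d-2g+1}\,6^{g-1}$.
\end{proposition}

\begin{proof}
Choose $\ell\equiv5\pmod8$ to be a primitive root modulo $p^2$ for every odd prime $p$ dividing $|\Gamma|$. The $2$-adic valuation of $\Phi_m(\ell)$ is $2$ for $m=1$, is $1$ for $m=2^j$ with $j\ge1$, and is $0$ otherwise. For odd $p$ dividing $|\Gamma|$, the $p$-adic valuation is $1$ for $m=(p-1)p^j$ with $j\ge0$, and is $0$ otherwise.

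Let $c_m$ be the largest divisor of $\Phi_m(\ell)$ composed of primes dividing $|\Gamma|$. Then $c_1\le4$ and $c_2\le6$. For $m\ge3$ we have $c_m\le(m+1)P$, where $P$ is the largest prime factor of $m$. Put $f=\varphi(m)$. If $f=2$, this gives $c_m\le21$. If $f\ge4$, then $m\le f^2$ and $P\le f+1$, so $c_m\le(f^2+1)(f+1)$. In all cases $c_m\le6^{f}$, and \eqref{eq:div} gives $|\Gamma_2|\le6^{g-r}$.

The abelian group $\Gamma/\Gamma_1$ acts faithfully on $X_*(T)\otimes\Q$. The algebra it generates is a product of fields $\Q(\zeta_{n_i})$, with $n_i$ even and $\sum\varphi(n_i)\le r$. Since $n\le6^{\varphi(n)/2}$ for every $n$, we obtain $|\Gamma/\Gamma_1|\le\prod n_i\le6^{r/2}$. For $r\ge2$ this gives $|\Gamma|\le2^{d-2g}6^{g-r/2}\le2^{d-2g}6^{g-1}$. For $r=1$ we use $|\Gamma/\Gamma_1|\le2$ instead. The case $r=0$ does not occur, since $\theta$ is nontrivial.
\end{proof}

\subsection{The case $G^0=\Un(1)$}

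\begin{lemma}\label{lem:circle}
If $d$ is even and $G^0\simeq\Un(1)$, then the exponent $n$ of $\Gamma_1$ divides $4$ or $6$.
\end{lemma}

\begin{proof}
We have $r=1$ for every $\ell$. In the notation of \S\ref{sec:bound}, Frobenius acts on $X_*(T)$ by $\pm1$. So it either fixes every weight line of $T$ or exchanges each with its opposite, and therefore $\phi=\pm1$. Since $\Gamma_2=\Gamma_1$, we get $\ell\equiv\pm1\pmod n$ for every prime $\ell\nmid|\Gamma|$. By Dirichlet's theorem, $(\Z/n\Z)^\times=\{\pm1\}$.
\end{proof}

\subsection{The case of weight 3}\label{sec:wt3}

We need one more restriction, which is a standard consequence of the theory of Hecke characters.

\begin{lemma}\label{lem:char}
If $k$ has no CM subfield, then the character group of $G$ is finite. Otherwise its rank is at most half the degree of the maximal CM subfield of $k$.
\end{lemma}

\begin{proof}
The character groups of $\bG$ and $\bH/\nu(\Gm)$ have the same rank. A character of the latter gives a Hodge-Tate character of $\Gal_k$, hence an algebraic Hecke character of weight $0$. This has finite order if its infinity type is trivial. The infinity types of weight $0$ factor through the maximal CM subfield and form a lattice of the stated rank \cite[Ch.~II, III]{Ser68}.
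\end{proof}

Now let $M$ be of type $(1,1,1,1)$, so that $G^0$ contains a circle with weights $\pm1,\pm3$. If $G^0$ has rank $1$, it is this circle or $\SU(2)$ acting on $\Sym^3\C^2$. If it has rank $2$, it corresponds to a subsystem of the root system of $\USp(4)$. This gives the seven identity components in Table~\ref{table}.

Suppose that $G^0=\Un(1)$. Then $\Gamma_1$ is a finite subgroup of a one-dimensional torus, so it is cyclic of order $n\in\{1,2,3,4,6\}$ by Lemma~\ref{lem:circle}. If $\Gamma=\Gamma_1$, then $G$ is the group $C_n$ of \cite{FKS}. Otherwise $G$ also contains an element inverting $\theta$. All such elements are conjugate under the diagonal torus, so $G$ is conjugate to $J(C_n)$.

For the other six identity components, $G^0$ has finite index in its normalizer. The intermediate groups are enumerated, without use of the axioms, in \cite[\S2]{FKS}; there are 16 of them. The eight with $G^0=\Un(1)\times\Un(1)$ correspond to the conjugacy classes of subgroups of the Weyl group, which is dihedral of order $8$. Here $a$ and $b$ invert one factor each, and $c$ exchanges the factors. The group $F_{a,b,c}$ corresponds to the whole Weyl group, which is nonabelian, so Proposition~\ref{prop:key} excludes it.

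\begin{table}[ht]
\caption{Sato-Tate groups of motives of type $(1,1,1,1)$, in the notation of \cite{FKS}, with $n\in\{1,2,3,4,6\}$. The third column lists the group that occurs over a totally real field but not over $\Q$.}\label{table}
\small
\begin{tabular}{lllll}
$G^0$ & Over $\Q$ & Totally real & Other fields & Examples\\\hline
$\Un(1)$ & $J(C_n)$ & & $C_n$ & \ref{ex:Cn}\\
$\SU(2)$ & $D$ & & & \ref{ex:ec}\\
$\Un(2)$ & $N(\Un(2))$ & & $\Un(2)$ & \ref{ex:ec}\\
$\Un(1)\times\Un(1)$ & $F_{ac},F_{a,b},F_{ab,c}$ & $F_{ab}$ & $F,F_a,F_c$ & \ref{ex:F}\\
$\Un(1)\times\SU(2)$ & $N(G_{1,3})$ & & $G_{1,3}$ & \ref{ex:ec}\\
$\SU(2)\times\SU(2)$ & $G_{3,3},N(G_{3,3})$ & & & \ref{ex:33}\\
$\USp(4)$ & $\USp(4)$ & & & \ref{ex:dwork}\\\hline
\end{tabular}
\end{table}

Each of the ten groups in the fourth column of the table has a character of infinite order. By Lemma~\ref{lem:char}, none of them occurs over a field with a real place. If $F_{ab}$ occurred over $\Q$, then $\Un(1)\times\Un(1)$ would occur over the quadratic field $k^\circ$, again contrary to Lemma~\ref{lem:char}. This proves all the exclusions in Theorem~\ref{thm:3}.

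\begin{remark}
For $n\in\{3,4,6\}$, Proposition~\ref{prop:key} shows that $C_n$ can occur only if $\mu_n\subseteq k$, and $J(C_n)$ only if $\mu_n\not\subseteq k$. So no single number field realizes more than 22 of the 25 groups.
\end{remark}

\section{Motives with complex multiplication}\label{sec:CM}

Let $E\subseteq\Qbar$ be a CM field that is abelian over $\Q$. Put $\Delta=\Gal(E/\Q)$, and let $c\in\Delta$ be complex conjugation. An \emph{$E$-line} over $k$ is a motive $\cL$ over $k$ of rank $[E:\Q]$, together with a $\Gal_k$-equivariant ring homomorphism $E\to\operatorname{End}(\cL_{\Qbar})$. Over $\Qbar$, its de Rham realization splits into eigenlines indexed by $\Delta$. The \emph{type} of $\cL$ is the function $\tau\colon\Delta\to\Z$ recording the difference $p-q$ of the Hodge indices on each eigenline. It is \emph{odd}, meaning that $\tau(c\delta)=-\tau(\delta)$, and its values have the parity of the weight.

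For example, $h^1$ of an elliptic curve with CM by $K$ is a $K$-line of type $\pm1$. A cocycle $z\colon\Gal_k\to E^\times$ defines an Artin motive $W_z$, on whose underlying space $E$ the element $\sigma$ acts by $x\mapsto z(\sigma)\sigma(x)$; this is an $E$-line of type $0$.

We use the following operations. Tate twists preserve types, and tensor products over $E$ add them; we write $\cL^a$ for the $a$th tensor power over $E$. Composing the action of $E$ with an element of $\Delta$ translates the type. Extending scalars to a larger abelian field $E'$, by tensoring over $E$ with the trivial Artin $E'$-line, pulls the type back. Taking the determinant over a CM subfield sums the type over fibers. The projectors involved are algebraic and Galois invariant, so each operation yields a motive over $k$.

For $f\ge3$, consider the Fermat hypersurface $x_1^f+\dots+x_f^f=0$. Let $\cF_f$ be the part of its cohomology on which $\mu_f^f$ acts through a faithful character of $\mu_f$ composed with the product map. This is a $\Q(\zeta_f)$-line over $\Q$ of weight $f-2$. Up to a global sign, its type is $u\mapsto2u-f$, for $0<u<f$ prime to $f$ \cite[\S7]{Del82}.

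Call a type \emph{nondegenerate} if its translates span the space of odd functions on $\Delta$.

\begin{lemma}\label{lem:exist}
Suppose that $E$ contains a CM subfield $E_0$ of $\Q(\zeta_q)$ for some odd prime $q$. Then there is an $E$-line over $\Q$ of odd weight whose type is injective, is nondegenerate, and avoids any given finite set of values.
\end{lemma}

\begin{proof}
The types of $E$-lines over $\Q$ form a $\Delta$-stable group $\Lambda$ of odd functions. Let $\chi$ be an odd character of $\Delta$, of conductor $f$. Take the determinant of $\cF_f$ over $E\cap\Q(\zeta_f)$ and extend scalars to $E$. For the resulting type $\tau$, the sum $\sum_\delta\chi(\delta)\tau(\delta)$ is a nonzero multiple of
\[
\sum_u\chi(u)(2u-f)=2fB_{1,\chi},
\]
which is nonzero because $L(1,\overline\chi)\ne0$. Hence $\Lambda$ has finite index in the lattice of odd functions.

The degree $[\Q(\zeta_q):E_0]$ is odd. So the determinant of $\cF_q$ over $E_0$, with scalars extended to $E$, has odd weight; let $\tau_0$ be its type. The coset $\tau_0+2\Lambda$ is Zariski dense in the space of odd functions, and the three required conditions are open and nonempty.
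\end{proof}

\begin{lemma}\label{lem:torus}
For $1\le i\le s$, let $\cL_i$ be an $E_i$-line over $k$ with nondegenerate type $\tau_i$, all of the same odd weight. Suppose that $\Gal_k$ surjects onto $\prod_i\Gal(E_i/\Q)$. Then the Sato-Tate group of $\bigoplus\cL_i$ has a maximal torus of $\USp(d)$ as its identity component. Its component group is $\prod_i\Gal(E_i/\Q)$, permuting the eigenlines by translation.
\end{lemma}

\begin{proof}
By equivariance, $\Gal_k$ permutes the eigenlines of the $\ell$-adic realization by translation. So $\bG$ surjects onto $\prod\Gal(E_i/\Q)$, with a kernel that is diagonal and contains $\bG^0$. The Hodge-Tate decomposition is compatible with the actions of the $E_i$, so the weights of $\theta$ on the eigenlines are given by $(\tau_1,\dots,\tau_s)$.

Subtracting from $\theta$ its conjugate under the $i$th complex conjugation gives the cocharacter $(0,\dots,2\tau_i,\dots,0)$ of $\bG^0$. The translates of these cocharacters span a space of dimension $d/2$. Thus $\bG^0$ is a maximal torus of the symplectic group. Being its own centralizer, it equals the kernel above.
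\end{proof}

\section{Direct sum constructions}\label{sec:sum}

We now complete the proof of Theorem~\ref{thm:main}. In forming a direct sum, we always apply Tate twists to bring the summands to a common weight.

\subsection{Groups with the largest number of components}\label{sec:sharp}

Fix regular Hodge numbers, and let $\pm a_1,\dots,\pm a_g$, with $a_j>0$, be the nonzero values of $p-q$. Let $n\in\{1,2,3,4,6\}$. Choose $K\in\{\Q(i),\Q(\zeta_3)\}$ containing $\mu_n$, and let $\cE$ be $h^1$ of an elliptic curve over $\Q$ with CM by $K$. Choose distinct primes $p_0,\dots,p_g>3$. For $j\ge1$, let $W_j$ be the $K$-line attached to the Kummer cocycle $\sigma\mapsto\sigma(p_j^{1/n})/p_j^{1/n}$. Then
\[
M=\bigoplus_{j=1}^g\cE^{a_j}\otimes_KW_j
\]
is a motive over $\Q$, with the given Hodge numbers if $d$ is even.

Over $K$, the Sato-Tate group of $\cE$ is $\Un(1)$, and the Galois image on $\bigoplus W_j$ is $\mu_n^g$ by Kummer theory. These two groups have no nontrivial common quotient. So the Sato-Tate group of $M_K$ is
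\[
\{(u^{a_1}\xi_1,\dots,u^{a_g}\xi_g):u\in\Un(1),\ \xi_j\in\mu_n\}\subseteq\Un(1)^g .
\]
Its identity component meets $\mu_n^g$ in a group of order $n$, so it has $n^{g-1}$ components. Over $\Q$ there are twice as many, because complex conjugation exchanges the eigenlines of $K$. If $d$ is odd, we add the rank one Artin motive attached to $\Q(\sqrt{p_0})$, which doubles the count again. Taking $n=6$ and using Proposition~\ref{prop:bound}, we obtain Theorem~\ref{thm:main}(b).

\subsection{Groups whose identity component is a maximal torus}

Let $G\subseteq\USp(2g)$ be the preimage of an abelian subgroup $A$ of the Weyl group, viewed as a group of permutations of the $2g$ weights. The abelian group $\langle A,-1\rangle$ acts on its $i$th orbit through a simply transitive group $\Delta_i$. Let $c_i\in\Delta_i$ be the image of $-1$; it has order $2$. We have $A\subseteq\prod\Delta_i$.

An element of order $2$ in a finite abelian group lies in a cyclic direct factor of $2$-power order. So we may write $\Delta_i=Z_i\times B_i$, with $Z_i$ cyclic of order $2^j$ and $c_i\in Z_i$. For a prime $q\equiv1+2^j\pmod{2^{j+1}}$, the subfield of $\Q(\zeta_q)$ of degree $2^j$ is CM. Let $E_i$ be its compositum with a real abelian field with group $B_i$. We choose all these fields to have pairwise coprime conductors. Then $\Gal(E_i/\Q)\simeq\Delta_i$, with complex conjugation corresponding to $c_i$.

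Lemma~\ref{lem:exist} provides $E_i$-lines over $\Q$ of odd weight, whose types are injective and nondegenerate and have disjoint images. Their sum is regular. By Lemma~\ref{lem:torus}, its Sato-Tate group is the preimage of $\prod\Delta_i$. This contains $G$ as an open subgroup, so a base change realizes $G$. This proves Theorem~\ref{thm:main}(c).

\subsection{Groups with a prescribed component group}

Let $\Gamma$ be a finite group in which every subgroup of $N=[\Gamma,\Gamma]$ is normal, and put $A=\Gamma/N$. The group $\Gamma$ acts on each cyclic subgroup of $N$ through an abelian quotient, so $N$ is abelian. Let $n$ be its exponent, and write $N=\langle x\rangle\times N'$ with $x$ of order $n$. If an element of $\Gamma$ sends $x$ to $x^a$, then it sends $y\in N'$ to $y^a$, because it preserves $N'$ and $\langle xy\rangle$. So $\Gamma$ acts on $N$ through a character $\omega\colon A\to(\Z/n\Z)^\times$.

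\begin{lemma}\label{lem:cocycle}
There are an abelian CM field $E$, containing $\mu_n$ and $\zeta_q$ for some odd prime $q$, and an embedding $A\to\Gal(E/\Q)$, such that every character $\psi\colon N\to\mu_n$ extends to a cocycle $z_\psi\colon\Gamma\to E^\times$.
\end{lemma}

\begin{proof}
Let $E_1$ be obtained by adjoining $\mu_n$ to a real abelian field with group $A$ and conductor prime to $n$. Embed $A$ in $\Gal(E_1/\Q)=A\times(\Z/n\Z)^\times$ by $(\mathrm{id},\omega)$. Each $\psi$ is then $A$-equivariant. So it carries the class of $\Gamma$ in $H^2(A,N)$ to a class
\[
\beta_\psi\in H^2(A,E_1^\times)\subseteq\operatorname{Br}(E_1^A).
\]

We claim that there is an odd $m>1$, prime to the conductor of $E_1$, such that $E_1^A(\mu_m)$ splits every $\beta_\psi$. This field is totally complex, so it suffices to make its local degrees divisible by $|A|$ at finitely many finite places. For this we need the orders of finitely many primes $p$ modulo $m$ to be divisible by a given integer. By Zsigmondy's theorem, for each large $a$ there is a prime $q>a$ modulo which $p$ has order $a$, and we take $m$ to be a product of such primes.

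Put $E=E_1(\mu_m)$, with $A$ acting trivially on $\mu_m$. Then $\beta_\psi$ vanishes in $H^2(A,E^\times)\subseteq\operatorname{Br}(E^A)$. Up to sign, this class is the transgression of $\psi$ in the exact sequence
\[
H^1(\Gamma,E^\times)\to\operatorname{Hom}(N,E^\times)^A\to H^2(A,E^\times),
\]
so $\psi$ extends.
\end{proof}

Let $K$ be an imaginary quadratic field with discriminant prime to the conductor of $E$. Its Hilbert class field $K_1$ is Galois over $\Q$ and linearly disjoint from $E$. Let $\cE$ be $h^1$ of an elliptic curve with CM by $\mathcal O_K$ over the real subfield $\Q(j)$ of $K_1$, where $j=j(\mathcal O_K)$. Let $K_2/\Q$ be a Galois extension, linearly disjoint from $EK_1$, whose group is a symmetric group containing $\Gamma$. Put $L=EK_1K_2$ and embed $\Gamma$ in
\[
\Gal(L/\Q)=\Gal(E/\Q)\times\Gal(K_1/\Q)\times\Gal(K_2/\Q),
\]
through $A$ in the first factor, trivially in the second, and by the inclusion in the third. Let $k=L^\Gamma$.

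The cocycles $z_\psi$ define Artin $E$-lines $W_\psi$ over $k$. Their sum is a faithful representation of $\Gamma$: an element outside $N$ does not act $E$-linearly, and $N$ acts on $W_\psi$ by $\psi$.

Let $\cL$ be an $E$-line given by Lemma~\ref{lem:exist}, with type $\tau$. Choose odd positive integers $a_\psi$ such that the images of $\tau$ and of all the $a_\psi\tau$ are pairwise disjoint. Let $w$ be any odd integer exceeding all these values, and let $I$ be the set of odd integers in $[1,w]$ that are not among them. Then
\[
M=\cL\ \oplus\ \bigoplus_\psi\cL^{a_\psi}\otimes_EW_\psi\ \oplus\ \bigoplus_{b\in I}\cE^b,
\]
placed in weight $w$, is a motive over $k$ with $h^{w,0}=h^{w-1,1}=\dots=h^{0,w}=1$.

Over $L$, the motive $M$ lies in the tensor category generated by $\cL\oplus\cE$ and $\Q(1)$. By Lemma~\ref{lem:torus}, applied over $\Q(j)$, the group $\bH$ of $\cL\oplus\cE$ is connected over $L$. Hence $k^\circ\subseteq L$. Conversely, $W_\psi$ is a summand of $(\cL^{a_\psi}\otimes_EW_\psi)\otimes(\cL^{a_\psi})^\vee$, so its realization is a representation of the group $\bH$ of $M$. It has finite image, so it is trivial on $\bH^0$. By faithfulness, $L\subseteq k^\circ$. Thus $G/G^0=\Gal(L/k)=\Gamma$, which proves Theorem~\ref{thm:main}(a).

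\begin{remark}\label{rem:limit}
A full list of Sato-Tate groups for the Hodge numbers $(1,\dots,1)$ in odd weight $w\ge5$ would have to decide the case of $\SU(2)\times\SU(2)$ acting on $\Sym^{w-2}\C^2\oplus\C^2$. The natural source for the second summand is a non-CM newform of weight $w+1$ with rational coefficients. Roberts \cite{Rob} conjectures that there is no such form of weight $52$ or more.
\end{remark}

\section{Constructions in weight 3}\label{sec:ex}

The motives below are defined over $\Q$ and are those of \cite[\S\S5--8]{FKS}, up to minor changes. Let $\cE$ and $\cE'$ be $h^1$ of elliptic curves over $\Q$ with CM by $\Q(i)$ and $\Q(\zeta_3)$, respectively. Let $\cA$ be $h^1$ of an elliptic curve over $\Q$ without CM; its Sato-Tate group is $\SU(2)$ \cite[Ch.~IV]{Ser68}.

\begin{example}[$\boldsymbol{J(C_n)}$]\label{ex:Cn}
Take $g=2$ and $(a_1,a_2)=(3,1)$ in \S\ref{sec:sharp}. The group is $C_n$ over $K$ and $J(C_n)$ over $\Q$.
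\end{example}

\begin{example}[$\boldsymbol{F_{ac},F_{a,b},F_{ab,c}}$]\label{ex:F}
We apply Lemma~\ref{lem:torus} three times. The type $(-3,-1,1,3)$ of $\cF_5$ is nondegenerate, and the component group is cyclic of order $4$, so $G=F_{ac}$. For $\cE(-1)\oplus\cE'^{\,3}$, the component group inverts the two factors independently, so $G=F_{a,b}$. Finally, $\cE\otimes\cE'^{\,2}$ is a $\Q(i,\zeta_3)$-line. Its type is $\pm\chi_{-4}\pm2\chi_{-3}$, where $\chi_{-4}$ and $\chi_{-3}$ are the two odd characters, so it is nondegenerate. The component group is a Klein four-group acting transitively on the weights, so $G=F_{ab,c}$.
\end{example}

\begin{example}[$\boldsymbol{D,N(\Un(2)),N(G_{1,3})}$]\label{ex:ec}
The Sato-Tate group of $\cE$ is solvable and $\SU(2)$ is perfect, so that of $\cA\oplus\cE$ is their product. Its images acting on $\Sym^3\cA$, on $\cA\otimes\cE^2$, and on $\cA(-1)\oplus\cE^3$ are $D$, $N(\Un(2))$, and $N(G_{1,3})$, respectively.
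\end{example}

\begin{example}[$\boldsymbol{G_{3,3},N(G_{3,3})}$]\label{ex:33}
Let $M$ be the sum of $\cA(-1)$ and the motive \cite{Sch} of the newform $\eta(z)^4\eta(5z)^4$ of weight $4$ and level $5$. This form has no CM, so its Galois representations remain irreducible on open subgroups \cite{Rib}. Thus $G\subseteq\SU(2)\times\SU(2)$, and $G^0$ surjects onto both factors. The list in \S\ref{sec:wt3} forces $G=G_{3,3}$.

Next let $M$ be the third cohomology of the resolved Consani-Scholten quintic \cite{CS}, which is of type $(1,1,1,1)$. It is a motive in our sense, since the remaining cohomology is spanned by algebraic classes. By \cite[Thm.~1.1]{DPS}, each $\rho_\ell$ is induced from $\Q(\sqrt5)$, from the representation attached to a Hilbert newform of weight $(2,4)$, level $30$, and trivial character. This form is Steinberg at $2$ and $3$, so it has no CM. As before $G^0=\SU(2)\times\SU(2)$, and $G$ exchanges the two planes. Hence $G=N(G_{3,3})$.
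\end{example}

\begin{example}[$\boldsymbol{\USp(4)}$]\label{ex:dwork}
The invariant rank $4$ part of the cohomology of the Dwork quintic pencil has geometric monodromy Zariski dense in $\mathrm{Sp}_4$ \cite[\S1]{HSBT}. By Serre's form of Hilbert irreducibility \cite[\S10.6]{Ser89}, infinitely many fibers over $\Q$ have the same $\ell$-adic image as the generic fiber. These have $G=\USp(4)$.
\end{example}

We have now realized 14 groups over $\Q$. The base change of $\cF_5$ to $\Q(\sqrt5)$ realizes $F_{ab}$. Each of the ten remaining groups in Table~\ref{table} is an open subgroup of one of the 14, so it is realized by a base change. Together with \S\ref{sec:wt3}, this proves Theorem~\ref{thm:3}.

\section{The generalized Sato-Tate conjecture}

Let $M$ be as in Theorem~\ref{thm:ST}, over the totally real field $k$. Call a function \emph{invertible} if it extends holomorphically and without zeros to $\operatorname{Re}s\ge1$. By \cite[Appendix to Ch.~I]{Ser68}, it suffices to show that the partial Euler product
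\[
L(s,\xi)=\prod_\fp\det\bigl(1-\xi(s_\fp)q_\fp^{-s}\bigr)^{-1}
\]
is invertible for every nontrivial irreducible representation $\xi$ of $G$. Such a $\xi$ extends to $\bH=\bG\cdot\nu(\Gm)$, and so defines a pure Galois representation. We denote this by the same letter, and we use the unitary normalization for all $L$-functions.

By \cite[Thm.~3.19]{Hui}, the formal characters of $\bH^0$ and of its derived group are independent of $\ell$. They distinguish the six identity components other than $\USp(4)$. So under our hypothesis, $G^0$ does not depend on $\ell$.

\subsection{The case where $G^0$ is a torus}

This case goes back to Hecke and Weil; compare \cite[\S3]{Joh}. By Proposition~\ref{prop:key}, $G$ has an open abelian normal subgroup with abelian quotient. Hence $\xi$ is induced from a character of an open subgroup, which is nontrivial because $\xi$ has no invariants. So $L(s,\xi)$ is the $L$-function of a nontrivial normalized algebraic Hecke character, and it is invertible.

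\subsection{The remaining cases for $G^0$}

By Theorem~\ref{thm:3}, the group $G$ is now one of $D$, $N(\Un(2))$, $N(G_{1,3})$, $G_{3,3}$, and $N(G_{3,3})$. In particular $[k^\circ:k]\le2$.

\begin{lemma}
The field $k^\circ$ is CM if $G$ is $N(\Un(2))$ or $N(G_{1,3})$, and it is totally real otherwise.
\end{lemma}

\begin{proof}
In the first two cases $k^\circ$ contains a CM field by Lemma~\ref{lem:char}, so it is the compositum of $k$ with that field. It remains to treat $N(G_{3,3})$.

Choose a good prime $\mathfrak q$ of $k^\circ$, of norm $q$, at which Frobenius has distinct traces $a,b$ on the two planes stable under $\bG^0$. Its characteristic polynomial is $(X^2-aX+q^3)(X^2-bX+q^3)$. By (M1), the numbers $a$ and $b$ are real, and $a+b$ and $\delta=(a-b)^2>0$ are rational and independent of $\ell$. For $\mathfrak q\nmid\ell$, let $h$ be the image of this Frobenius element under $\rho_\ell$. The two planes are the $\pm\sqrt\delta$-eigenspaces of $2(h+q^3h^{-1})-(a+b)$, an operator defined over $\Q_\ell$.

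Each plane is a sum of lines $V^p$, so it is preserved by $\rho_\ell(\sigma)\otimes\sigma$ for $\sigma\in\mathcal D$. Therefore $\rho_\ell(\sigma)$ exchanges the planes if and only if $\sigma(\sqrt\delta)=-\sqrt\delta$. Varying $\ell$ and $\mathcal D$, we get $k^\circ=k(\sqrt\delta)$ by Chebotarev's theorem.
\end{proof}

According to $G^0$, the restriction of $\rho_\ell$ to $\Gal_{k^\circ}$ has one of the forms
\begin{equation}\label{eq:dec}
\Sym^3r_1,\qquad r_1\oplus r_1^\vee(-3),\qquad r_1\oplus\chi\oplus\chi^{-1}(-3),\qquad r_1\oplus r_2 .
\end{equation}
Here $\chi$ is a character of $\bH^0$, and the $r_i$ are two-dimensional representations of $\bH^0$ whose images contain $\mathrm{SL}_2$. In the first case $\bH\simeq\GL_2$ and $\det r_1=\Qbar_\ell(-1)$.

\begin{lemma}\label{lem:pot}
Given finitely many symmetric powers of the $r_i$, there is a Galois extension $k'/k$, totally real or CM and containing $k^\circ$, with the following property. Each of these powers is cuspidal automorphic over every field $k''$ such that $k^\circ\subseteq k''\subseteq k'$ and $k'/k''$ is solvable.
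\end{lemma}

\begin{proof}
The $r_i$ are de Rham with distinct Hodge-Tate weights, and crystalline for large $\ell$, because they lie in the tensor category generated by $V_\ell$ and $\Q_\ell(1)$. They are also polarized and totally odd in the sense of \cite[\S2.1]{BLGGT}. In the first case of \eqref{eq:dec} this follows from the determinant. In the others it follows because, for every complex conjugation $c\in\Gal_k$, the form $\langle x,\rho_\ell(c)y\rangle$ is symmetric and nondegenerate on $r_i$.

In a regular compatible system, for a set of primes $\ell$ of density one, every irreducible constituent has a reduction that remains irreducible after adjoining $\zeta_\ell$ \cite[Prop.~5.3.2]{BLGGT}. Applied to $\rho_\ell$ over $k^\circ$, this gives the same property for the $r_i$. For a large such $\ell$, the $r_i$ are in the Fontaine-Laffaille range. Under these conditions each $r_i$ belongs to a compatible system \cite[Lem.~1.4.3, Thm.~5.5.1]{BLGGT}. Comparing Frobenius polynomials shows that \eqref{eq:dec} holds for all members of these systems. Hence, for every $\ell$, the members are the representations $r_i$ described above.

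The symmetric powers thus form irreducible, regular, totally odd, polarized compatible systems. Finitely many such systems become automorphic together over a totally real or CM field $k'$ that is Galois over $k$ \cite[Thm.~5.4.1]{BLGGT}. Finally, an irreducible representation that becomes cuspidal automorphic, and stays irreducible, over a solvable extension of totally real or CM fields is itself cuspidal automorphic \cite[Prop.~6.5.13]{ACC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ST}]
If $\xi$ is trivial on $G^0$, it is a quadratic character and $L(s,\xi)$ is invertible. Otherwise $\xi$ has no $G^0$-invariants. Its restriction to $\Gal_{k^\circ}$ is a sum of one or two representations
\begin{equation}\label{eq:pieces}
\Sym^ar_1\otimes\Sym^br_2\otimes\chi',
\end{equation}
with $\chi'$ an algebraic Hecke character, and with $b=0$ when $r_2$ is absent. Choose $k'$ by Lemma~\ref{lem:pot} for the symmetric powers that appear. By Brauer's theorem, $L(s,\xi)$ is a product of integral powers of functions $L(s,\xi|_{k_j}\otimes\psi_j)$, where $k'/k_j$ is solvable and $\psi_j$ is a character of $\Gal(k'/k_j)$. Put $k_j^\circ=k_jk^\circ$.

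Over $k_j^\circ$, the $L$-function of \eqref{eq:pieces} twisted by $\psi_j$ is the Rankin-Selberg $L$-function of two unitary cuspidal representations. By \cite{JS,Sha}, it is invertible unless one of them is dual to the twist of the other by $|\cdot|^{iy}$ for some real $y$. In that case $y=0$, since the central characters are normalized algebraic Hecke characters. The twist of \eqref{eq:pieces} would then have an invariant vector, contrary to our assumption on $\xi$. This settles the $j$th factor if $k_j^\circ=k_j$. It also does so if $\xi|_{G^0}$ is reducible, since $\xi$ is then induced from $G^0$.

Suppose finally that $[k_j^\circ:k_j]=2$ and that $\xi|_{G^0}$ is irreducible. If $G$ is $N(\Un(2))$ or $N(G_{1,3})$, then $\xi|_{G^0}$ is invariant under $G$, so $b=0$ and $a>0$. By quadratic descent \cite[Prop.~6.5.13]{ACC}, the representation $\xi|_{k_j}\otimes\psi_j$ is cuspidal automorphic. It has dimension at least $2$, so its $L$-function is invertible.

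If $G=N(G_{3,3})$, then $a=b$, and $\xi$ is the tensor induction of $\Sym^ar_1$ up to a Tate twist and the quadratic character of $k^\circ/k$. So the $j$th factor is a twisted Asai $L$-function, and so is its twist by the quadratic character of $k_j^\circ/k_j$. Both are meromorphic and have no zeros on $\operatorname{Re}s\ge1$ \cite[Thm.~5.1]{Sha}. Their product is the Rankin-Selberg $L$-function considered above, which is invertible. Hence both are invertible.
\end{proof}

\end{document}
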